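\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}_0}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{proof}{\par\noindent{\sl Proof.}}{\ $\diamondsuit$\par\medskip}

\begin{document}

\title{On the spectrum of the Farey map: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Isola's theorem on the spectrum of the Farey transfer operator in a Hilbert space of generalized Borel transforms. It rests on the action of the operator on the Bergman kernel of a disk, and needs no special functions, inducing or compact perturbation theory. It also shows that the spectrum is exactly $[0,1]$. A separate contour integration proves Isola's conjecture that $1$ is the only non-zero eigenvalue.
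\end{abstract}

\section{Introduction}

The Farey map has a neutral fixed point, and so its transfer operator $\cP$ has no spectral gap on the usual spaces of smooth functions. More can be said on spaces of holomorphic functions, as Rugh showed for a class of analytic intermittent maps \cite{Ru}. For the Farey map, Isola introduced an invariant Hilbert space $\cH$ and proved that the spectrum of $\cP$ on it consists of $[0,1]$ and an at most countable set of eigenvalues of finite multiplicity \cite[Theorem 3]{Is}. He conjectured that $0$ and $1$ are the only eigenvalues.

Isola's proof has three ingredients. Tricomi's formula for Hankel transforms turns $\cP$ into the sum of a multiplication operator and an integral operator with a Bessel kernel. The latter is compact by the work of Mayer and Roepstorff \cite{MR}. A theorem of Gohberg and Krein on compact perturbations \cite{GK} then gives the result. The treatments in \cite{Pr,BGI,BBCI1}, set in a slightly smaller space $\cA$, also go through the Bessel kernel and a compactness argument.

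Here we use none of these ingredients. The space $\cA$ is the Bergman space of a disk, and $\cP$ sends its reproducing kernel to the function $(x+y)^{-2}+(1+xy)^{-2}$. This formula and the invariant density $1/x$ give $0\le\cP\le1$ on $\cA$. Modulo $\cA$, the operator $\cP$ on $\cH$ is multiplication by $e^{-t}$. These two facts leave no room for spectrum outside $[0,1]$. The only tools are the uniqueness of Laplace transforms and the spectral theorem for bounded self-adjoint operators.

Section \ref{prel} fixes the notation and identifies $\cA$. Section \ref{TO} proves Isola's theorem, with the exceptional set shown to be empty (Theorem \ref{main}). Section \ref{EE}, which is not needed for that proof, deals with eigenvalues inside $[0,1]$ and settles the conjecture (Theorem \ref{conj}).

Several of the facts we reprove are known. The space $\cA$ and the self-adjointness of $\cP$ on it are due to Prellberg \cite{Pr}, and the symmetrization of the Gauss operator goes back to Babenko \cite{Ba}. Positivity on $\cA$ is in \cite{BGI,BBCI1}. Our Lemma \ref{berg} and formula (\ref{squares}) are generating-function forms of computations made there with Laguerre polynomials. The absence of non-zero eigenvalues in $\cA$ was stated in \cite{BGI}, but was amended in \cite[Proposition 2.4]{BBCI1} to the statement that the eigenvalues lie in $[0,1+\gamma^2]$, with $\gamma=(\sqrt5-1)/2$. Numerical evidence for the conjecture is given in \cite{Pr,BBCI2}. We know of no earlier proof of it.

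\section{Preliminaries}\label{prel}

The Farey map of $[0,1]$ has inverse branches $w/(1+w)$ and $1/(1+w)$. Its transfer operator is $\cP=\cP_0+\cP_1$, where
\begin{equation}\label{P}
\cP_0f(w)=\frac1{(1+w)^2}\,f\Big(\frac w{1+w}\Big),\qquad
\cP_1f(w)=\frac1{(1+w)^2}\,f\Big(\frac 1{1+w}\Big).
\end{equation}
Both branches map the interval $(0,1]$ into itself, and likewise the disk
\[
D=\{w:|w-1|<1\}=\{w:\re(1/w)>1/2\}.
\]
The function $1/w$ is fixed by $\cP$.

Let $dm(t)=t\,(e^t-1)^{-1}dt$ on $(0,\infty)$. This is a finite measure with density at most $1$. For $\varphi\in L_2(m)$ put
\begin{equation}\label{B}
\cB[\varphi](w)=\frac1{w^2}\int_0^\infty e^{t-t/w}\,\varphi(t)\,dm(t),\qquad w\in D.
\end{equation}
The integral converges absolutely by the Cauchy--Schwarz inequality. It is holomorphic in $D$, and it determines $\varphi$ by the uniqueness of Laplace transforms.

\begin{definition}
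$\cH$ is the Hilbert space of all $f=\cB[\varphi]$ with $\varphi\in L_2(m)$, and $\cA\subset\cH$ is the Hilbert space of those $f$ for which $\|f\|_\cA$ is finite, where
\[
\|f\|^2=\int_0^\infty|\varphi|^2\,dm,\qquad
\|f\|_\cA^2=\int_0^\infty\frac{|\varphi|^2}{1-e^{-t}}\,dm .
\]
\end{definition}
Clearly $\|f\|\le\|f\|_\cA$. We write $(\cdot,\cdot)$ for the inner product of $\cA$, taken linear in the first entry.

\begin{lemma}\label{berg}
$\cA$ is the Bergman space of holomorphic functions that are square integrable on $D$ for normalized area measure. Its reproducing kernel is
\[
k_v(w)=(w+\bar v-w\bar v)^{-2}.
\]
In particular, every bounded holomorphic function $f$ on $D$ lies in $\cA$, and $\|f\|_\cA\le\sup_D|f|$.
\end{lemma}
\begin{proof}
For $v\in D$ let $\kappa_v(t)=\bar v^{-2}(1-e^{-t})\,e^{t-t/\bar v}$. Then $\cB[\kappa_v]\in\cA$, and (\ref{B}) says that $f(v)=(f,\cB[\kappa_v])$ for all $f\in\cA$. Moreover
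\[
\cB[\kappa_v](w)=\frac1{(w\bar v)^2}\int_0^\infty t\,e^{-t(1/w+1/\bar v-1)}\,dt=k_v(w).
\]
On the other hand $k_v(w)=\sum_{n\ge0}(n+1)(1-w)^n(1-\bar v)^n$ is the Bergman kernel of $D$. Thus the span of the $k_v$ is dense in both spaces and carries the same norm in both. Since norm convergence implies pointwise convergence in each, the spaces coincide.
\end{proof}

\section{The transfer operator}\label{TO}

Substituting (\ref{B}) into (\ref{P}) gives, for $f=\cB[\varphi]$,
\begin{equation}\label{action}
\cP_0f=\cB[e^{-t}\varphi],\qquad
\cP_1f(w)=\int_0^\infty e^{-tw}\varphi(t)\,dm(t).
\end{equation}
By the first formula, $\cP_0$ is bounded on both $\cH$ and $\cA$, and $\lambda-\cP_0$ is invertible on both when $\lambda\notin[0,1]$. By the second formula and Lemma \ref{berg}, since $\re w>0$ on $D$, the operator $\cP_1$ maps $\cH$ into $\cA$, with
\begin{equation}\label{bound}
\|\cP_1f\|\le\|\cP_1f\|_\cA\le\int_0^\infty|\varphi|\,dm\le m(0,\infty)^{1/2}\,\|f\| .
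\end{equation}
Hence $\cP$ is a bounded operator on each of the two spaces.

\begin{proposition}\label{pos}
On $\cA$ the operator $\cP$ is self-adjoint and $0\le\cP\le1$.
\end{proposition}
\begin{proof}
The kernels $k_y$ with $0<y\le1$ span a dense subspace of $\cA$, because a function orthogonal to all of them vanishes on $(0,1]$. For $x,y\in(0,1]$, formula (\ref{P}) gives
\[
(\cP k_y,k_x)=\cP k_y(x)=\frac1{(x+y)^2}+\frac1{(1+xy)^2}.
\]
Put $a=\frac{1-x}{1+x}$ and $b=\frac{1-y}{1+y}$. Then $x+y$ and $1+xy$ equal $\frac12(1+x)(1+y)(1\mp ab)$, and expanding in powers of $ab$ we get
\begin{equation}\label{squares}
(\cP k_y,k_x)=8\sum_{n\ {\rm even}}(n+1)\,e_n(x)\,e_n(y),\qquad e_n(x)=\frac{(1-x)^n}{(1+x)^{n+2}}.
\end{equation}
For a finite sum $f=\sum_jc_jk_{y_j}$ it follows that
\[
(\cP f,f)=8\sum_{n\ {\rm even}}(n+1)\Big|\sum_jc_je_n(y_j)\Big|^2\ge0 .
\]
By density $\cP$ is positive, and therefore self-adjoint.

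Next, $k_y(x)\le y^{-2}\le y^{-2}/x$ for $x,y\in(0,1]$. Since $\cP$ preserves inequalities between functions on $(0,1]$ and fixes $1/x$, we have
\[
(\cP^nk_y,k_y)=\cP^nk_y(y)\le y^{-3}\qquad(n\ge0).
\]
So the spectral measure of $k_y$ has bounded moments, and gives no mass to $(1,\infty)$. The spectral projection of $\cP$ for $(1,\infty)$ thus vanishes on a dense subspace, and is zero.
\end{proof}

\begin{theorem}\label{main}
The spectrum of $\cP:\cH\to\cH$ is $[0,1]$. The point $1$ is an eigenvalue, and $0$ is an eigenvalue of infinite multiplicity.
\end{theorem}
\begin{proof}
Let $\lambda\notin[0,1]$. By Proposition \ref{pos}, $\lambda-\cP$ is bijective on $\cA$. Since $\cP_1\cH\subset\cA$, it induces on the vector space $\cH/\cA$ the same map as $\lambda-\cP_0$. That map is bijective, because $\lambda-\cP_0$ is bijective on both $\cH$ and $\cA$. A linear map that is bijective on an invariant subspace and on the quotient is bijective. Hence $\lambda$ is not in the spectrum.

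Now let $\lambda=e^{-s}$ with $s\ge0$. Take $f=\cB[\varphi]$ with $\|f\|=1$ and $\varphi$ supported in $[s,s+\varepsilon]$. By (\ref{action}) and (\ref{bound}),
\[
\|(\cP-\lambda)f\|\le\varepsilon+\int_s^{s+\varepsilon}|\varphi|\,dm\le\varepsilon+\sqrt\varepsilon .
\]
So the spectrum contains $(0,1]$, and hence its closure.

Finally, $1/w=\cB[(1-e^{-t})/t]$ belongs to $\cH$ and is fixed by $\cP$. The odd powers of $1-2w$ belong to $\cH$ by Lemma \ref{berg}. They are annihilated by $\cP$, since the two inverse branches add up to $1$.
\end{proof}

This is Theorem 3 of \cite{Is}, with no eigenvalues outside $[0,1]$.

\begin{remark}\rm
A reader who wants only the original statement, and accepts the perturbation theorem used in \cite{Is}, can stop at (\ref{bound}). Indeed, if $f_n\to0$ weakly in $\cH$, then by (\ref{action}) the functions $\cP_1f_n$ tend to $0$ pointwise and boundedly on $D$. By dominated convergence they tend to $0$ in $\cA$. So $\cP_1$ is compact, and this one observation replaces both Tricomi's formula and the analysis of the Bessel operator.
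\end{remark}

\section{Embedded eigenvalues}\label{EE}

It remains to see which points of $(0,1]$ are eigenvalues. We first continue an eigenfunction to the closed half-plane $\Pi=\{\re w\ge0\}$. The symmetry and the three-term equation below appear in \cite{Is}; for $\lambda=1$ the equation is that of Lewis and Zagier \cite{LZ}. Laplace inversion of this equation was used in \cite{BI} for $\lambda\notin[0,1)$.

\begin{lemma}\label{reg}
Let $f\in\cH$ satisfy $\cP f=\lambda f$ with $0<\lambda\le1$. After subtracting a suitable multiple of $1/w$ in the case $\lambda=1$, the function $f$ extends to be continuous on $\Pi$ and holomorphic near every point of $\Pi\setminus\{0\}$. On $\Pi\setminus\{0\}$ it satisfies
\begin{equation}\label{three}
f(w)=w^{-2}f(1/w),\qquad \lambda f(w)=f(1+w)+w^{-2}f(1+1/w).
\end{equation}
Moreover $f(1)=(\lambda-1)f(0)$.
\end{lemma}
\begin{proof}
Let $f=\cB[\varphi]$, and put
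\[
\psi(t)=\frac{t\,\varphi(t)}{1-e^{-t}},\qquad
L(w)=\int_0^\infty e^{-tw}\psi(t)\,dt,\qquad
G(w)=w^{-2}L(1+1/w).
\]
Then $L$ is holomorphic for $\re w>1/2$, while $G$ is holomorphic for $|w+1|>1$ and is $O(|w|^{-2})$ at infinity. On $D$ we have $f(w)=w^{-2}L(1/w)$, and the eigenvalue equation reads
\begin{equation}\label{LG}
\lambda f(w)=L(1+w)+G(w).
\end{equation}
This continues $f$ to a neighbourhood of $\Pi\setminus\{0\}$. The right side is unchanged by the substitution $h(w)\mapsto w^{-2}h(1/w)$, so the same is true of $f$. In particular $f=L$ for $\re w>1/2$, and (\ref{three}) follows.

To study $f$ near $0$, define the entire function
\[
g(t)=\frac1{2\pi i}\oint_{|\zeta+1|=3/2}e^{t\zeta}\,G(\zeta)\,d\zeta .
\]
We have $g(0)=0$, and $g$ and each of its derivatives are $O(e^{t/2})$ for $t\ge0$. By Cauchy's formula, the Laplace transform of $g$ is $G$ for $\re w>1/2$. Thus (\ref{LG}) gives
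\[
(\lambda-e^{-t})\,\psi(t)=g(t)\qquad\hbox{a.e.}
\]
The factor $\lambda-e^{-t}$ has exactly one zero $t_0\ge0$, which is simple. We have $g(t_0)=0$: if $\lambda=1$ because $t_0=0$, and if $\lambda<1$ because $\psi$ is integrable near $t_0$. Hence $\psi$ is smooth on $[0,\infty)$, and $\psi$ and each of its derivatives are $O(e^{t/2})$.

If $\lambda<1$ then $\psi(0)=0$. If $\lambda=1$ we arrange this by subtracting $\psi(0)/w$ from $f$, which subtracts the constant $\psi(0)$ from $\psi$. Three integrations by parts now give
\[
L(w)=c\,w^{-2}+O(|w|^{-3})\qquad(\re w\ge1),\qquad c=\psi'(0).
\]
So $G(w)\to c$ as $w\to0$ in $\Pi$. By (\ref{LG}), $f$ has a limit $f(0)$ there, and $\lambda f(0)=f(1)+c$. Finally $f(0)=\lim_{x\downarrow0}x^{-2}L(1/x)=c$.
\end{proof}

The next identity is modelled on the virial, or positive commutator, method for excluding embedded eigenvalues of Schr\"odinger operators (see \cite{Mo}). No result of that theory is used.

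\begin{proposition}\label{virial}
For $f$ as in Lemma \ref{reg},
\begin{equation}\label{id}
\int_{-\infty}^\infty\Big(\frac2{1+4y^2}+\frac{3y^2}2-\frac18\Big)\,\big|f(\tfrac12+iy)\big|^2\,dy=\pi(\lambda-1)\,|f(0)|^2 .
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{three}) and continuity at $0$, we have $f(w)=O(|w|^{-2})$ at infinity in $\Pi$. On the strip $0\le\re w\le1/2$ consider
\[
H(w)=\Big(\frac1w-w^3\Big)\,f(w)\,\overline{f(1-\bar w)} .
\]
This function is holomorphic away from $0$, and is $O(1/|w|)$ at infinity. As $w\to0$,
\[
wH(w)\to f(0)\overline{f(1)}=(\lambda-1)|f(0)|^2 .
\]
Apply Cauchy's theorem to the part of the strip where $|w|\ge\varepsilon$ and $|\im w|\le1/\varepsilon$. The horizontal sides contribute $O(\varepsilon)$, and the small semicircle is run clockwise. With $I_\varepsilon=\{y:\varepsilon\le|y|\le1/\varepsilon\}$ we obtain
\begin{equation}\label{cauchy}
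\int_{-1/\varepsilon}^{1/\varepsilon}H(\tfrac12+iy)\,dy=\int_{I_\varepsilon}H(iy)\,dy+\pi(\lambda-1)|f(0)|^2+o(1).
\end{equation}
On the line $\re w=1/2$ we have $1-\bar w=w$, so $\re H(\frac12+iy)$ is the integrand in (\ref{id}).

On the imaginary axis, write $u(y)=f(1+iy)$. Then $H(iy)=i(y^3-y^{-1})f(iy)\overline{u(y)}$, and (\ref{three}) gives $\lambda f(iy)=u(y)-y^{-2}u(-1/y)$. Therefore
\[
\lambda\int_{I_\varepsilon}\re H(iy)\,dy=\int_{I_\varepsilon}(y-y^{-3})\,\im\Big[u(-1/y)\,\overline{u(y)}\Big]\,dy .
\]
The substitution $y\mapsto-1/y$ preserves $I_\varepsilon$ and $(y-y^{-3})\,dy$, and it conjugates the bracket. So this integral equals its own negative, and vanishes. Taking real parts in (\ref{cauchy}) and letting $\varepsilon\to0$ proves (\ref{id}).
\end{proof}

\begin{theorem}\label{conj}
The only non-zero eigenvalue of $\cP:\cH\to\cH$ is $1$, and its eigenspace is spanned by $1/w$.
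\end{theorem}
\begin{proof}
By Theorem \ref{main} a non-zero eigenvalue $\lambda$ lies in $(0,1]$. Let $f$ be an eigenfunction, modified as in Lemma \ref{reg} if $\lambda=1$. With $s=1+4y^2$, the weight in (\ref{id}) is
\[
\frac2s+\frac{3s}8-\frac12\ \ge\ \sqrt3-\frac12\ >\ 0,
\]
while the right side of (\ref{id}) is at most $0$. Hence $f$ vanishes on the line $\re w=1/2$, and so identically. Thus $\lambda=1$, and the original eigenfunction is a multiple of $1/w$.
\end{proof}

\begin{remark}\rm
Theorem \ref{conj} is Conjecture 1 of \cite{Is}. It also sharpens Theorem 4 of that paper, which describes the eigenfunctions with $\lambda\ne0$ as Laplace transforms of Hankel self-reciprocal functions $\psi$: only constant $\psi$ occur. Since $1/w\notin\cA$, the operator $\cP$ has no non-zero eigenvalue on $\cA$.
\end{remark}

\end{document}
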